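\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Qu}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\wtB}{\widetilde{B}}
\newcommand{\LL}{\Lambda}
\newcommand{\ov}{\overline}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
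\parskip6pt
\setcounter{tocdepth}{1}

\title[Quantum cluster algebras at generic $q$]
{Quantum cluster algebras and their upper cluster algebras at generic $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every quantum cluster algebra with a maximal green sequence is,
over the field $\K(q^{1/2})$, an order equivalent to its upper quantum cluster
algebra. If the classical cluster algebra is moreover regular and equal to its
upper cluster algebra, for instance if it is locally acyclic, then the two
quantum algebras are equal. No grading is assumed.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction and main result}

We work over a field $\K$ of characteristic $0$, and we put
$R := \K[q^{\pm 1/2}]$ and $\F := \K(q^{1/2})$.

Let $(\LL,\wtB)$ be a compatible pair \cite[Section~3]{BZ}. Thus $\LL$ is a
skew-symmetric integral form on $\Z^m$, and the columns $b_1,\ldots,b_n$ of
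$\wtB = (b_{ik}) \in M_{m,n}(\Z)$ satisfy $\LL(b_k,e_i) = \delta_{ik}d_k$ with
$d_k > 0$. The principal part of $\wtB$ is skew-symmetrizable:
$d_kb_{kj} = -d_jb_{jk}$. The based quantum torus $\cT_q$ has an $R$-basis
$(X^a)_{a \in \Z^m}$ with
\[
X^aX^b = q^{\LL(a,b)/2}X^{a+b},
\]
and we write $X_i := X^{e_i}$. It contains the quantum cluster algebra $\cA_q$
and the upper quantum cluster algebra $\cU_q$. Their commutative counterparts
over $\K$ are $\cA \subseteq \cU$. The frozen variables $X_{n+1},\ldots,X_m$ are
always inverted. We are interested in the generic fibres
\[
A := \F \otimes_R \cA_q \;\subseteq\; U := \F \otimes_R \cU_q
\;\subseteq\; T := \F \otimes_R \cT_q .
\]

Geiss, Leclerc and Schr\"oer ask whether $\cA = \cU$ is equivalent to
$\cA_q = \cU_q$ \cite[Question~5.3]{GLS}. They deduce $A = U$ from $\cA = \cU$ in
the presence of a grading with finite-dimensional components
\cite[Corollary~5.2]{GLS}. Without such a grading, specializing at $q=1$ only
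shows that $\cU_q/\cA_q$ is divisible by $q^{1/2}-1$, which does not bound $U/A$.

The equality $A = U$ is also known for acyclic seeds \cite[Section~7]{BZ}, for
seeds that can be reduced to acyclic ones by freezing at sinks and sources
\cite{Mu2}, and for algebras from Lie theory \cite{GY}. These proofs use explicit
generators or an explicit partition of unity. In the commutative setting, Mills
\cite{Mi2} proposed to relate the equality $\cA = \cU$ to a purely combinatorial
condition, the existence of a green-to-red sequence. We obtain a general result of
this kind in the quantum setting.

Attach to a seed the vectors $c_j := e_j \in \Z^n$. A mutation at $k$ is
\emph{green} if $c_k \ge 0$. It then replaces $c_k$ by $-c_k$, and $c_j$ by
$c_j + [b_{kj}]_+c_k$ for $j \ne k$, where $[b]_+ := \max(b,0)$. A \emph{maximal
green sequence} is a sequence of green mutations after which $c_j \le 0$ for all
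$j$. Finally, let $\xi := X_1 \cdots X_n$.

\begin{Thm}\label{thm:mainresult}
Let $(\LL,\wtB)$ be a compatible pair such that some seed in its mutation class
has a maximal green sequence.
\begin{itemize}
\item[(i)]
There is an integer $N$ such that
\[
\xi^N \, U \, \xi^N \subseteq A .
\]
In particular, $A$ and $U$ are equivalent orders in their skew field of fractions.

\item[(ii)]
If $\cA = \cU$ and this ring is regular, then $A = U$.
\end{itemize}
\end{Thm}

Part (i) makes no assumption on $\cA$, and neither $\cA$ nor $A$ is assumed to be
noetherian or finitely generated. Locally acyclic cluster algebras of full rank
satisfy the hypothesis of (ii) by \cite[Theorems~4.1 and~7.7]{Mu1}. So we obtain a
quantum version of Muller's theorem.

\begin{Cor}
If $\cA$ is locally acyclic and has a seed with a maximal green sequence, then
$A = U$.
\end{Cor}

These are statements over $\F$. We do not settle \cite[Conjecture~5.4]{GLS}, which
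concerns the fibre of $\cA_q$ at $q^{1/2} = 1$. Corollary~\ref{cor:spec} says what
is missing in the regular case.

The main step is to show that $A$ has density one in $U$. If it did not, the
Brunn--Minkowski inequality would produce an $A$-module on which the cluster
variables act as Fredholm operators, with non-negative indices that are not all
zero. Since $q$ is not a root of unity, these indices satisfy a tropical
inequality, and a maximal green sequence then forces them to vanish.

Sections~\ref{sec2} and~\ref{sec3} deal with these indices, and
Section~\ref{sec4} proves the density statement. In Section~\ref{sec5} we
specialize at roots of unity in order to carry information from $\cU$ to $U$.
There we rely on bases of $\cU_q$ due to Fei and Liu \cite{FL} and on work of Qin
\cite{Q}. The pieces are put together in Section~\ref{sec6}.


\section{Indices of endomorphisms}\label{sec2}

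Fix a non-principal ultrafilter $\mathfrak u$ on the positive integers, and let
\[
Q := \prod_{N \ge 1} \End_\F(\F^{N^m}).
\]
This ring is von Neumann regular, and $\lim_{\mathfrak u} \operatorname{rank}/N^m$
is a Sylvester rank function on it. By \cite[Theorem~3.3 and Section~4]{Li} there
is a function $\len$ on right $Q$-modules, with values in $[0,\infty]$, such that:
\begin{itemize}
\item
$\len$ is additive on short exact sequences and continuous on increasing unions;
\item
if $V_N$ are vector spaces with $\dim V_N = O(N^m)$, then the finitely generated
projective module $\prod_N \Hom_\F(\F^{N^m},V_N)$ has length
$\lim_{\mathfrak u} \dim V_N/N^m$.
\end{itemize}

For an endomorphism $a$ of a $Q$-module $E$ put $\kappa(a) := \len \Ker a$. We call
$a$ \emph{Fredholm} if its kernel and cokernel have finite length. Its
\emph{index} is then
\[
\lambda(a) := \len \Ker a - \len \Coker a .
\]
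By the kernel-cokernel sequence, a product of Fredholm endomorphisms is Fredholm,
and $\lambda(ab) = \lambda(a) + \lambda(b)$. Two endomorphisms \emph{quasi-commute}
if they commute up to a factor in $\F^*$.

\begin{Lem}\label{lem:index}
Let $g \in \End_Q(E)$ be locally nilpotent with $\kappa(g) < \infty$.
\begin{itemize}
\item[(i)]
If $a$ quasi-commutes with $g$ and $\kappa(a) < \infty$, then $a$ is Fredholm and
$\lambda(a) \ge 0$.
\item[(ii)]
We have $\lambda(g) = \lim_{r \to \infty} \kappa(g^r)/r$.
\end{itemize}
\end{Lem}

\begin{proof}
The modules $K_r := \Ker g^r$ have finite length, are stable under $a$, and exhaust
$E$. We have $\len(K_r/aK_r) = \len(K_r \cap \Ker a) \le \kappa(a)$, and
$\Coker a$ is the increasing union of the images of the $K_r/aK_r$. This gives (i).

The image of $K_r$ in $\Coker g$ is $K_r/gK_{r+1}$, of length
$\kappa(g^r) - \kappa(g^{r+1}) + \kappa(g)$. Hence
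$\kappa(g^{r+1}) - \kappa(g^r)$ converges to $\lambda(g)$, and (ii) follows.
\end{proof}

\begin{Lem}\label{lem:pencil}
Let $g,x,y,z$ be pairwise quasi-commuting Fredholm endomorphisms of $E$, with $g$
locally nilpotent. Assume the following:
\begin{itemize}
\item[(a)]
$yz = zy$, and for every $\gamma \in \F$ the endomorphism $y + \gamma z$ is Fredholm
and quasi-commutes with $g$;
\item[(b)]
$xy = \alpha yx$ and $xz = \beta zx$, where $\alpha/\beta$ is not a root of unity.
\end{itemize}
Then $\lambda(y+z) \le \lambda(z)$.
\end{Lem}

\begin{proof}
Put $f_s := y + (\alpha/\beta)^s z$ for $s \ge 0$. Then
$x^sf_s = \alpha^s f_0x^s$, and so $\lambda(f_s) = \lambda(f_0)$.

Let $\varepsilon > 0$. Since $\Ker f_0$ has finite length and $g$ is locally
nilpotent, there is $j \ge 1$ with $\len(g^j \Ker f_0) \le \varepsilon$. Put
$W_r := \Ker f_0^r$. The map $f_0^{r-1}$ embeds $W_r/W_{r-1}$ into $W_1$, so the
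image of $g^jW_r$ in $W_r/W_{r-1}$ has length at most $\varepsilon$. By induction
$\len(g^{jr}W_r) \le r\varepsilon$. Since $x^s$ maps $g^{jr}\Ker f_s^r$ into
$g^{jr}W_r$, we get
\begin{equation}\label{eq:small}
\len(g^{jr}\Ker f_s^r) \le r\varepsilon + s\,\kappa(x).
\end{equation}

Let $S \ge 1$ and $F := f_1^r \cdots f_S^r$. As linear forms in $y$ and $z$, the
$f_s$ are pairwise non-proportional. By partial fractions there are polynomials
$h_s$ in $y,z$ with $z^{Sr} = \sum_s h_s \cdot (F/f_s^r)$. Therefore
\[
z^{Sr}\Ker F \subseteq \Ker f_1^r + \cdots + \Ker f_S^r .
\]
Using \eqref{eq:small} and $\kappa(F) \ge \lambda(F) = Sr\lambda(f_0)$, we obtain
\begin{align*}
\kappa(g^{jr}z^{Sr}) &\ge \kappa(F) - \len(g^{jr}z^{Sr}\Ker F)\\
&\ge Sr\lambda(f_0) - Sr\varepsilon - S^2\kappa(x).
\end{align*}
Divide by $r$, and apply Lemma~\ref{lem:index}(ii) to $g^jz^S$. This gives
\[
j\lambda(g) + S\lambda(z) \ge S\lambda(f_0) - S\varepsilon .
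\]
As $j$ does not depend on $S$, it follows that
$\lambda(z) \ge \lambda(f_0) - \varepsilon$.
\end{proof}


\section{Indices of quantum cluster variables}\label{sec3}

From here until the end of Section~\ref{sec6} we assume that some seed has a
maximal green sequence.

For a seed $t$ let $\cT_t$ be its based quantum torus, with basis $(X_t^a)$. For
$1 \le k \le n$ let $g_{t,k}$ be the product of the exchangeable variables of $t$
other than the $k$-th. If $t' = \mu_k(t)$, then by \cite[Lemma~5.5]{BZ} the
monomials
\begin{equation}\label{eq:rankone}
X_t^a \quad (a_k \ge 0), \qquad X_{t'}^a \quad (a_k > 0)
\end{equation}
form an $R$-basis of $\cT_t \cap \cT_{t'}$. Each of them lies in $\cA_q$ after
multiplication by a power of $g_{t,k}$. Hence:

\begin{Lem}\label{lem:torsion}
For every finite-dimensional subspace $V \subseteq U$ we have
$g_{t,k}^rV \subseteq A$ for large $r$.
\end{Lem}

The green sequence is used in the following way.

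\begin{Prop}\label{prop:key}
Let $E$ be a $Q$-module with an $\F$-algebra homomorphism $A \to \End_Q(E)$.
Suppose that $\kappa(a) < \infty$ for all non-zero $a \in A$, and that all
$g_{t,k}$ act locally nilpotently. Then $\kappa(\xi^r)/r \to 0$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:index}(i), all cluster variables are Fredholm of non-negative
index. The frozen ones have index $0$.

Consider an exchange relation $xx' = y+z$ at $k$ in a seed $t$. Here $y$ and $z$
are scalar multiples of the monomials with exponents $[b_k]_+$ and $[-b_k]_+$,
where $b_k$ now refers to the exchange matrix of $t$. The compatibility condition
shows that $y$ and $z$ commute, and that they commute with $g_{t,k}$ up to the same
factor. It also shows that their commutation factors with $x$ have ratio
$q^{-d_k}$. So Lemma~\ref{lem:pencil} applies. Writing
$\lambda_1,\ldots,\lambda_n$ for the indices of the exchangeable variables of $t$,
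and $\lambda_k' := \lambda(x')$, we get
\begin{equation}\label{eq:tropical}
\lambda_k + \lambda_k' \le \sum_{j=1}^n [-b_{jk}]_+ \lambda_j .
\end{equation}

Along a maximal green sequence consider the vector
$\theta := \sum_j \lambda_jc_j/d_j \in \mathbb{R}^n$. Since
$[b_{kj}]_+/d_j = [-b_{jk}]_+/d_k$, a green mutation at $k$ changes $\theta$ by
\[
\Big( \sum_j [-b_{jk}]_+\lambda_j - \lambda_k - \lambda_k' \Big)\frac{c_k}{d_k} \ge 0 .
\]
At the start we have $\theta = (\lambda_j/d_j)_j \ge 0$, and at the end
$\theta \le 0$. Thus all indices in the first seed of the sequence vanish. By
\eqref{eq:tropical} they then vanish in every seed. In particular
$\lambda(\xi) = 0$, and we conclude by Lemma~\ref{lem:index}(ii).
\end{proof}


\section{Growth of quantum cluster algebras}\label{sec4}

The columns of $\wtB$ are linearly independent. So we can choose linearly
independent linear forms $w_1,\ldots,w_m \colon \Z^m \to \Z$ with $w_i(b_k) > 0$
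for all $i,k$, and a total group order on $\Z^m$ in which all $b_k$ are negative.
Put $\|a\| := \max_i |w_i(a)|$. For $r \ge 0$ let $T_r$ be the span of the $X^a$
with $\|a\| \le r$, and put $V_r := V \cap T_r$ for a subspace $V \subseteq T$.
Fix an integer $c$ such that
\[
X_1,\ldots,X_m,\xi \in T_c \qquad\text{and}\qquad \xi^{cr}T_r \subseteq A
\quad (r \in \N).
\]
The $A$-bimodule $M := U/A$ is filtered by the subspaces $M_r := U_r/A_r$.

The next proof uses Newton--Okounkov bodies and the Brunn--Minkowski inequality, in
the spirit of \cite{KK}.

\begin{Thm}\label{thm:density}
We have $\dim M_r = o(r^m)$. Equivalently, $\dim A_r/\dim U_r \to 1$.
\end{Thm}

\begin{proof}
For a subspace $V \subseteq T$ let $G(V) \subseteq \Z^m$ be the set of largest
exponents of its non-zero elements. Then $|G(V)| = \dim V$ and
$G(V) + G(V') \subseteq G(VV')$. The semigroups $\bigcup_r G(A_r) \times \{r\}$ and
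$\bigcup_r G(U_r) \times \{r\}$ generate $\Z^{m+1}$ and lie in the cone
$\|a\| \le r$. Put $a_r := \dim A_r$. By \cite[Theorem~1.6 and Corollary~1.16]{KK}
the limits
\[
\alpha := \lim a_r/r^m, \qquad \beta := \lim \dim U_r/r^m
\]
exist and are positive. Moreover $\beta$ is the volume of a convex body $\Delta$
such that, for each compact subset $C$ of the interior of $\Delta$, we have
$kC \cap \Z^m \subseteq G(U_k)$ for large $k$.

Suppose that $\alpha < \beta$. Choose a convex body $C$ in the interior of $\Delta$
of volume $\beta' > \alpha$, and let $I := [0,1)^m$. For large $k$ we have
$kC + I \subseteq G(U_k) + I$. For such $k$ and all $r$, the Brunn--Minkowski
inequality gives
\begin{align*}
\dim U_kA_r &\ge \vol\big(kC + (G(A_r) + I)\big)\\
&\ge \big(a_r^{1/m} + k\beta'^{1/m}\big)^m
\ge a_r + mk\,\beta'^{1/m}a_r^{1-1/m}.
\end{align*}
Let $E_{k,r}$ be the image of $U_kA_r$ in $M$. We have
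$A_r \subseteq A \cap U_kA_r \subseteq A_{r+k}$ and
$\xi^{ck}U_kA_r \subseteq A_{r+k+c^2k}$. Therefore
\begin{equation}\label{eq:bounds}
mk\,\beta'^{1/m}a_r^{1-1/m} - (a_{r+k} - a_r) \le \dim E_{k,r}
\le a_{r+k+c^2k} - a_r .
\end{equation}
Define $Q$-modules
\[
E_k := \prod_{N \ge 1} \Hom_\F\Big(\F^{N^m},\ \bigoplus_{r=0}^{N-1} E_{k,r}\Big),
\qquad E := \bigcup_k E_k .
\]
Summing \eqref{eq:bounds} over $r < N$, we see that $E_k$ has finite length, and
that for large $k$
\begin{equation}\label{eq:linear}
\len E_k \ge k\delta, \qquad\text{where }
\delta := \beta'^{1/m}\alpha^{1-1/m} - \alpha > 0 .
\end{equation}

The algebra $A$ acts on $E$ by left multiplication, because
$A_jE_{k,r} \subseteq E_{k+j,r}$. We check the hypotheses of
Proposition~\ref{prop:key}. By Lemma~\ref{lem:torsion}, a power of any given
$g_{t,i}$ multiplies $U_k$ into $A$. That power kills $E_{k,r}$ for all $r$ at
once, so it kills $E_k$.

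Next let $0 \ne a \in A_j$. The kernel of $a$ on $M_r$ is
$\{u \in U_r \mid au \in A\}/A_r$. Since $T$ is a domain, $u \mapsto au$ embeds it
into $A_{r+j}/aA_r$. So the kernel of $a$ on $E_{k,r} \subseteq M_{r+k}$ has
dimension at most $a_{r+k+j} - a_{r+k}$. Summing over $r$, we find that its kernel
on $E_k$ has length at most $j\alpha$, for every $k$. Thus $\kappa(a) \le j\alpha$.

Proposition~\ref{prop:key} now gives $\kappa(\xi^r) = o(r)$. But $\xi^{ck}$ kills
$E_k$, and this contradicts \eqref{eq:linear}.
\end{proof}

We now imitate Joseph's proof of Bernstein's inequality for the Weyl algebra, see
\cite[Chapter~9]{Co}.

\begin{Prop}\label{prop:sublinear}
Suppose that $\LL$ is non-degenerate. For every $K > 0$ there is an integer
$N \ge 1$ with $\xi^N U_{KN}\,\xi^N \subseteq A$.
\end{Prop}

\begin{proof}
Left and right multiplication by the $X_i$ make $M$ a module over the quantum
affine space with generators $Y_1,\ldots,Y_{2m}$ and non-degenerate form
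$\LL \oplus (-\LL)$. We have $Y_iM_r \subseteq M_{r+c}$.

Fix $L > 0$. The $(j+1)^{2m}$ monomials in the $Y_i$ with exponents at most $j$ map
$M_{Lj}$ to $M_{(L+2mc)j}$. By Theorem~\ref{thm:density}, the space of all linear
maps between these two spaces has dimension $o(j^{2m})$. So for large $j$ some
non-zero linear combination $z$ of these monomials kills $M_{Lj}$.

For each $i$, the commutation factors of $Y_i$ with the monomials of $z$ take at
most $c_1j$ values, where $c_1$ depends only on $\LL$. Replacing $z$ by
$Y_iz - \gamma zY_i$ removes the monomials with factor $\gamma$, and multiplies
each of the others by a non-zero scalar multiple of $Y_i$. If $z$ kills $M_r$, then
the new element kills $M_{r-c}$.

The form is non-degenerate, so a monomial is determined by its $2m$ commutation
factors. After at most $2mc_1j$ steps we therefore reach a single monomial. Its
exponents are at most $c_2j$, and it kills $M_{(L-c_2)j}$, where $c_2$ is an integer
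independent of $L$ and $j$. Since frozen variables are invertible, we get
$\xi^{c_2j}M_{(L-c_2)j}\,\xi^{c_2j} = 0$. Take $L = c_2(K+1)$ and $N = c_2j$.
\end{proof}


\section{Specializations at roots of unity}\label{sec5}

In this section $\K = \C$, and $\LL$ is non-degenerate. We write $v := q^{1/2}$.

An element of $\cT_t$ is \emph{pointed} at $a$ if its exponents lie in
$a + \wtB_t\N^n$ and $X_t^a$ has coefficient $1$. Let
$\phi_t \colon \Z^m \to \Z^m$ be the tropical mutation from the initial seed to $t$,
see \cite{Q}. It is a bijection, linear on each cone of a finite rational fan. A
maximal green sequence is a reddening sequence, so the following result applies.

\begin{Thm}[{\cite[Theorem~1.1 and Lemma~1.2]{FL}, \cite[Section~3.3]{Q}}]
\label{thm:basis}
There is an $R$-basis $(L_a)_{a \in \Z^m}$ of $\cU_q$ with the following properties:
\begin{itemize}
\item[(i)]
In every seed $t$, the element $L_a$ is pointed at $\phi_t(a)$.
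\item[(ii)]
There are a seed $t^-$ and a linear automorphism $\psi$ of $\Z^m$ with
$\psi(\wtB\N^n) = -\wtB_{t^-}\N^n$ such that the following holds for
$\check a := \psi^{-1}\phi_{t^-}(a)$. In the initial seed, the exponents of $L_a$
lie in $\check a - \wtB\N^n$, and $X^{\check a}$ has coefficient $1$.
\end{itemize}
\end{Thm}

We draw some standard consequences by a toric degeneration.

\begin{Lem}\label{lem:degen}
\begin{itemize}
\item[(i)]
The $R$-algebra $\cU_q$ is finitely generated. The Rees algebra
$\bigoplus_{r \in \N} U_r$ is finitely generated, and left and right noetherian.
\item[(ii)]
Let $S$ be a commutative $R$-algebra which is a domain. Every cyclic module over
$S \otimes_R \cU_q$, $S \otimes_R \cU_q^{\rm op}$ or
$S \otimes_R \cU_q \otimes_R \cU_q^{\rm op}$ becomes free after inverting a suitable
non-zero element of $S$.
\end{itemize}
\end{Lem}

\begin{proof}
On the exponents of $L_a$, each $w_i$ takes its minimum only at $a$ and its maximum
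only at $\check a$. Since $a \mapsto \check a$ is injective, the extreme terms of a
linear combination of the $L_a$ cannot cancel. So $\cU_q \cap T_r$ has the basis
$\{L_a \mid \varphi(a) \le r\}$, where
\[
\varphi(a) := \max_i \max\big(-w_i(a),\,w_i(\check a)\big).
\]
We have $L_aL_b = v^{\LL(a,b)}L_{a+b} + (\text{terms of smaller index})$. Hence the
piecewise linear function $\varphi$ is subadditive, and so convex. Thus
$\Gamma := \{(a,r) \in \Z^{m+1} \mid \varphi(a) \le r\}$ is the set of lattice points
of a rational polyhedral cone, and it is a finitely generated monoid. Ordering first
by $r$ and then by $a$ gives a well-order on $\Gamma$.

The Rees algebra of $\cU_q$ therefore has a basis indexed by $\Gamma$ which
multiplies like $\Gamma$, up to units and smaller terms. It is generated by the basis
elements attached to generators of $\Gamma$. Now extend scalars to $S$, and let $J$
be a one-sided ideal. The leading indices of the elements of $J$ form an ideal of
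$\Gamma$, which is generated by those of finitely many elements of $J$. Once their
leading coefficients are inverted, these elements generate $J$, and the quotient by
$J$ is free on the remaining indices.

The same argument applies to $\Gamma \times \Gamma$. Since $\cU_q$ is a quotient of
its Rees algebra, both claims follow.
\end{proof}

Let $\ell$ be either $1$ or a prime not dividing $2d_1 \cdots d_n$, and let $\zeta$
be a primitive $\ell$-th root of unity. We call such a $\zeta$ \emph{admissible}. A
bar denotes reduction modulo $v - \zeta$. The $L_a$ are pointed, so $\ov{\cU}_q$
embeds into each $\ov{\cT}_t$.

Let $x_t^a$ be the classical Laurent monomials of the seed $t$. The rule
$x_t^a \mapsto X_t^{\ell a}$ defines an algebra homomorphism $\Fr_t$ from their span
to the centre of $\ov{\cT}_t$. The proof of the next lemma follows the argument of
\cite[Section~4]{Q}.

\begin{Lem}\label{lem:frob}
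For $f \in \cU$, the elements $\Fr_t(f)$ are the images of a single element
$\Fr(f) \in \ov{\cU}_q$. In particular, $\ov{\cU}_q = \cU$ for $\zeta = 1$.
\end{Lem}

\begin{proof}
By Theorem~\ref{thm:basis}(i) there is a formal expansion
$\Fr_t(f) = \sum_a \gamma_a^t \ov{L}_a$ in which the $\phi_t(a)$ lie in finitely many
translates of $\wtB_t\N^n$. We claim that $\gamma_a^t = \gamma_a^{t'}$ for
$t' = \mu_k(t)$.

The $q$-binomial theorem shows that $\Fr_t$ sends the new classical variable of $t'$
to the $\ell$-th power of the new quantum variable, compare
\cite[Proposition~4.4]{NTY}. Expanding $f$ in the classical version of
\eqref{eq:rankone}, we see that $\Fr_t(f)$ and $\Fr_{t'}(f)$ come from one element
$z \in \ov{\cT_t \cap \cT_{t'}}$.

Choose an integral linear form $w$ which vanishes on the $k$-th column of $\wtB_t$
and is positive on the other columns. The exchange relation at $k$ is homogeneous for
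$w$. So $w$ grades $\cT_t$, $\cT_{t'}$ and their intersection, and it takes the same
values on the columns of $\wtB_{t'}$ as on those of $\wtB_t$.

Let $\hat y$ be the monomial of $\cT_t$ given by the $k$-th column. The lowest
homogeneous component of $L_a$ is $\beta_aP(\hat y)$. Here $\beta_a$ is the element of
\eqref{eq:rankone} pointed at $\phi_t(a)$, and $P$ is a polynomial with $P(0) = 1$.
In the seed $t'$ both $\beta_a$ and $L_a$ are pointed at $\phi_{t'}(a)$, and
$\hat y$ is replaced by $\hat y^{-1}$. Hence $P = 1$.

The $\beta_a$ run through \eqref{eq:rankone}. Subtracting lowest components
repeatedly, we can thus write $z = \sum_a \gamma_a\ov{L}_a$ with finitely many terms
below each degree. Take a total group order which refines $w$ and makes all columns of
$\wtB_t$ positive. Both expansions of $\Fr_t(f)$ have well-ordered support for this
order. Looking at the least term of their difference gives $\gamma_a = \gamma_a^t$.
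In the same way $\gamma_a = \gamma_a^{t'}$, which proves the claim.

Applying the claim to the initial seed and to $t^-$, we find finite sets $F$ and $F'$
such that $\gamma_a \ne 0$ implies $a \in F + \wtB\N^n$ and
$\check a \in F' - \wtB\N^n$. As $\check a \in a + \wtB\N^n$, only finitely many
$\gamma_a$ are non-zero.
\end{proof}

By Lemmas~\ref{lem:degen} and~\ref{lem:frob}, $\mathcal X := \Spec \cU$ is an affine
variety. It is normal, because $\cU$ is an intersection of Laurent polynomial rings.
The union of the cluster tori is an open subset with the same regular functions as
$\mathcal X$, so its complement has codimension at least $2$.

The Poisson bracket $\{x^a,x^b\} = \LL(a,b)x^{a+b}$ is non-degenerate on each cluster
torus, where it is given by the mutated form $\LL$. Hence the smooth locus of
$\mathcal X$ is symplectic. Up to a scalar, its symplectic form is
\[
\omega = \sum_{i,j} \omega_{ij}\, d\log x_i \wedge d\log x_j,
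\qquad (\omega_{ij}) := \LL^{-1}.
\]

Let $s_1,\ldots,s_m$ be new central variables. We write $\sigma$ for the automorphism
$x^a \mapsto s^ax^a$, and also for $X^a \mapsto s^aX^a$.

\begin{Lem}\label{lem:residue}
The element $x_1 \cdots x_n$ is invertible in the $\C(s_1,\ldots,s_m)$-algebra
generated by $\cU$ and $\sigma(\cU)$.
\end{Lem}

\begin{proof}
By the proof of Lemma~\ref{lem:degen}, the Rees algebra of $\cU$ has a flat graded
degeneration to the normal monoid algebra $\C[\Gamma]$, see \cite{An}. So it has
rational singularities \cite{El}, and the same holds for $\mathcal X$. By
\cite[Corollary~1.8]{KS}, the form $\omega$ is regular on a resolution
$\widetilde{\mathcal X} \to \mathcal X$.

Let $\mathcal Y$ be the normalization of the spectrum of the
$\C[s_1^{\pm1},\ldots,s_m^{\pm1}]$-algebra generated by $\cU$ and $\sigma(\cU)$. It
comes with two dominant morphisms $\pi_1,\pi_2 \colon \mathcal Y \to \mathcal X$.

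Suppose that the claim fails. Then $\mathcal Y$ has a prime divisor $D$ on which the
$s_j$ are algebraically independent, and such that the orders
$\nu_i := \operatorname{ord}_D(x_i)$ are not all zero. By properness, $\pi_1$ and
$\pi_2$ lift to $\widetilde{\mathcal X}$ at the generic point of $D$. So
$\pi_2^*\omega - \pi_1^*\omega$ is regular there. But this form has a logarithmic pole
along $D$ with residue
\[
2\sum_{i,j} \omega_{ij}\nu_i\, d\log s_j \ne 0,
\]
a contradiction.
\end{proof}

We deduce an analogue of Bernstein's functional equation.

\begin{Prop}\label{prop:bernstein}
There are integers $e$ and $c_3$ such that $\xi^e \in U_{c_3j}\,\xi^j\,U_{c_3j}$ for
all $j \ge 1$.
\end{Prop}

\begin{proof}
Let $S := R[s_1^{\pm1},\ldots,s_m^{\pm1}]$ and $\mathbf 1 := e_1 + \cdots + e_n$. For
$j \in \Z$ let $H_j \subseteq S \otimes_R \cT_q$ be the $S$-span of the products
$\sigma(u)\xi^ju'$ with $u,u' \in \cU_q$. The $H_j$ form a decreasing chain with union
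$S \otimes_R \cT_q$.

Let $\tau$ be the automorphism which fixes $\cT_q$ and sends $s^a$ to
$q^{-\LL(\mathbf 1,a)}s^a$. Then $\xi^{-1}\sigma(u)\xi = \tau(\sigma(u))$, and so
$H_{i+j} = \xi^j\tau^j(H_i)$. Now $H_0/H_1$ is a cyclic module over
$S \otimes_R \cU_q \otimes_R \cU_q^{\rm op}$. By Lemma~\ref{lem:degen}(ii) it becomes
free after inverting some non-zero $f \in S$. Then $H_j/H_{j+1}$ becomes free after
inverting $\tau^j(f)$.

Choose an admissible $\zeta$ such that $v - \zeta$ does not divide $f$. Then it divides
no $\tau^j(f)$. Over the localization of $S$ at the prime $(v-\zeta)$, the quotient
$(S \otimes_R \cT_q)/H_0$ is therefore free. Hence the fibre of $H_0/H_1$ at this prime
is $\ov{H}_0/\ov{H}_1$, where $\ov{H}_j$ is the span of the image of $H_j$ in
$\C(s_1,\ldots,s_m) \otimes \ov{\cT}_q$.

By Lemma~\ref{lem:residue} there is an identity
$1 = \sum_i h_i(s)\,\sigma(f_i)\,x_1 \cdots x_n\,f_i'$ with $f_i,f_i' \in \cU$ and
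rational functions $h_i$. We substitute $X^{\ell a}$ for $x^a$ and $s_j^\ell$ for
$s_j$. By Lemma~\ref{lem:frob} the result shows that $1 \in \ov{H}_1$, so that
$\ov{H}_0 = \ov{H}_1$. Thus $(H_0/H_1)[f^{-1}]$ is free of rank $0$. Replacing $f$ by a
power, we have $f \in H_1$.

For $a \in \N^m$ we now specialize $s^b \mapsto q^{-\LL(a,b)}$. This turns $\sigma(u)$
into $X^{-a}uX^a$, and $f$ into some $f_a \in R$. We obtain
\begin{equation}\label{eq:functional}
f_aX^a \in U_{c'}\,X^{a+\mathbf 1}\,U_{c'}
\end{equation}
with $c'$ independent of $a$. Since $\LL$ is non-degenerate, linear independence of
characters gives an $a$ with $f_a \ne 0$. Then $f_{a+j\mathbf 1}$ is the value at $q^j$
of a non-zero Laurent polynomial. After enlarging $a$ we may assume that
$f_{a+j\mathbf 1} \ne 0$ for all $j \ge 0$.

Iterating \eqref{eq:functional} gives $X^a \in U_{c'j}X^a\xi^jU_{c'j}$. Finally,
$\xi^e \in UX^a$ for large $e$.
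\end{proof}

The last preparation uses the Poisson bracket on the centre at a root of unity, as in
\cite{DKP}.

\begin{Prop}\label{prop:unit}
Suppose that $\cA = \cU$ is regular. Then $A\,\xi^NU = U = U\xi^NA$ for all $N \ge 0$.
\end{Prop}

\begin{proof}
By symmetry it is enough to prove the first equality. Consider the right ideal
$J := \cA_q\xi^N\cU_q$. By Lemma~\ref{lem:degen}(ii), $\cU_q/J$ becomes free after
inverting some non-zero $h \in R$. Choose an admissible $\zeta$ with $h(\zeta) \ne 0$,
and localize at $(v-\zeta)$. Then $J \cap (v-\zeta)\cU_q = (v-\zeta)J$.

The set $\mathfrak j := \{f \in \cU \mid \Fr(f) \in \ov{J}\}$ is an ideal of $\cU$
which contains $(x_1 \cdots x_n)^N$. Let $f \in \mathfrak j$, and let $y \in J$ lift
$\Fr(f)$. Let $x$ be a cluster variable, and let $x_q$ be the corresponding quantum
cluster variable. Then $x_q^\ell \in \cA_q$ lifts $\Fr(x)$.

Since $J$ is a left $\cA_q$-module, the commutator $[x_q^\ell,y]$ lies in $J$. It
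vanishes at $\zeta$, so $[x_q^\ell,y]/(v-\zeta) \in J$. Both $\Fr(x)$ and $\Fr(f)$ are
central in $\ov{\cT}_q$, so the reduction of this quotient does not depend on the
lifts. Computing it on monomials, we find
\[
2\ell^2\zeta^{-1}\Fr(\{x,f\}).
\]
Hence $\{x,\mathfrak j\} \subseteq \mathfrak j$.

The cluster variables and the inverses of the frozen ones generate $\cU$. So
$\mathfrak j$ is a non-zero Poisson ideal. Since $\mathcal X$ is smooth, connected and
symplectic, we get $1 \in \mathfrak j$. Thus the free module $\cU_q/J$ has zero fibre
at $\zeta$, and $\F \otimes_R J = U$.
\end{proof}


\section{Proof of the main result}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{thm:mainresult}]
All algebras involved come from $\mathbb Q$ by extension of scalars. For $\cU_q$ and
$\cU$ this holds because they are intersections of finitely many tori, see
\cite[Theorem~5.1]{BZ} and \cite[Corollary~1.9]{BFZ}. So we may take $\K = \C$.

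We may also assume that $\LL$ is non-degenerate. Indeed, the radical of $\LL$ meets
$\wtB\Z^n$ trivially. So there are integral linear forms $\chi_j$ which vanish on all
$b_k$ and restrict to a basis of the rational dual of the radical. Adjoin commuting
frozen variables $Z_j$ with $Z_jX^a = q^{\chi_j(a)}X^aZ_j$, and add zero rows to
$\wtB$. The new pair is compatible, and its form is non-degenerate. The algebras $A$
and $U$ are replaced by $\bigoplus_b AZ^b$ and $\bigoplus_b UZ^b$, and $\cA$ and $\cU$
by Laurent polynomial rings over them. This affects neither the hypotheses nor the
conclusions.

(i) Let $e$ be as in Proposition~\ref{prop:bernstein}, and put $I := U\xi^eU$. By
Lemma~\ref{lem:degen}(i) the Rees algebra of $U$ is finitely generated, and its ideal
$\bigoplus_r I_r$ is finitely generated on each side. So there is $c_4$ such that for
all $r$
\[
U_r \subseteq U_{r/2+c_4}U_{r/2+c_4}, \qquad
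I_r \subseteq U_rI_{c_4}, \qquad I_r \subseteq I_{c_4}U_r .
\]
It follows that
\[
I_r \subseteq U_{r/2+c_4}I_{r/2+2c_4}
\subseteq U_{r/2+c_4}I_{c_4}U_{r/2+2c_4}
\subseteq U_{r/2+c_5}\,\xi^e\,U_{r/2+c_5}
\]
for some constant $c_5$. We insert Proposition~\ref{prop:bernstein} with $j = 2N+2e$.
This gives a constant $C \ge 1$ such that
\begin{equation}\label{eq:halving}
I_r \subseteq I_{r/2+CN}\;\xi^{2N}\,I_{r/2+CN}
\qquad\text{for all $r$ and all $N \ge 1$.}
\end{equation}
By Proposition~\ref{prop:sublinear} we can choose $N$ with
$\xi^NU_{4CN}\,\xi^N \subseteq A$.

We show by induction on $r \in \N$ that $\xi^NI_r\xi^N \subseteq A$. For $r \le 4CN$
this holds by the choice of $N$. For $r > 4CN$ we have $r' := r/2 + CN < r$, and
\eqref{eq:halving} gives
\[
\xi^NI_r\xi^N \subseteq (\xi^NI_{r'}\xi^N)(\xi^NI_{r'}\xi^N) \subseteq A .
\]
Thus $\xi^{N+e}U\xi^{N+e} \subseteq \xi^NI\xi^N \subseteq A$.

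(ii) Take $N$ as in (i). By Proposition~\ref{prop:unit},
\[
U = (A\,\xi^NU)(U\xi^NA) = A\,(\xi^NU\xi^N)\,A \subseteq A . \qedhere
\]
\end{proof}

We return to the specialization $\K_1 := R/(q^{1/2}-1)$ studied in \cite{GLS}.

\begin{Cor}\label{cor:spec}
Under the hypotheses of Theorem~\ref{thm:mainresult}(ii) there is a non-zero $h \in R$
with $\cA_q[h^{-1}] = \cU_q[h^{-1}]$. The natural map $\K_1 \otimes_R \cA_q \to \cA$ is
an isomorphism if and only if $h$ can be chosen prime to $q^{1/2}-1$.
\end{Cor}

\begin{proof}
The first claim follows from $A = U$, since $\cU_q$ is finitely generated. We have
$\K_1 \otimes_R \cU_q = \cA$, and $\cU_q$ is free over $R$. So the kernel of the
natural map is the kernel of $q^{1/2}-1$ on $\cU_q/\cA_q$. Every element of this module
is killed by a power of $h$. The kernel therefore vanishes if and only if the factors
$q^{1/2}-1$ can be removed from $h$.
\end{proof}

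\begin{Qu}
Does the existence of a maximal green sequence always imply $A = U$? By
Theorem~\ref{thm:mainresult}(i), it would be enough to prove
Proposition~\ref{prop:unit} without its hypothesis on $\cA$.
\end{Qu}


\section{Examples}

Maximal green sequences exist for the connected quivers of finite mutation type, apart
from those of once-punctured closed surfaces and those of type $X_7$ \cite{Mi1}. Their
existence passes to triangular extensions \cite{CL} and to full subquivers \cite{Mu3}.
Theorem~\ref{thm:mainresult}(i) applies to all quivers obtained in this way, with
arbitrary coefficients of full rank and any compatible form. This includes the quivers
of closed surfaces of positive genus with at least two punctures. These have no sinks or
sources, so the freezing argument of \cite{Mu2} is not available for them.

The hypothesis of Theorem~\ref{thm:mainresult}(i) cannot simply be dropped. Consider the
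Markov quiver with principal coefficients. Every exchange relation is homogeneous if the
exchangeable cluster variables have degree $1$ and the frozen ones have degree $0$. So
$A$ lies in non-negative degrees. On the other hand, all classical theta functions of
this quiver are Laurent polynomials \cite{Z}, and therefore so are the quantum ones
\cite[Theorem~1.2]{DM}. Hence $U$ contains a non-zero element $\vartheta$ of negative
degree, and $\xi^N\vartheta^r\xi^N \notin A$ for $r > 6N$. In this example the degree is
a non-zero solution of the inequalities \eqref{eq:tropical}.


\end{document}
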